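\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title[Sign changes beyond the square root barrier]{Sign changes of the Liouville function beyond the square root barrier for almost all prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

By a theorem of Linnik~\cite{Linnik}, every reduced residue class modulo $q$ contains a prime bounded by a fixed power of $q$. The true exponent is expected to be $1+\eps$, but even the generalized Riemann hypothesis is only known to give $2+\eps$. Ford and Radziwi\l\l~\cite{FR} studied the corresponding question for the Liouville function $\lambda$. Let $N(q)$ be the least $N$ such that every reduced class modulo $q$ contains positive integers $n,m\le N$ with $\lambda(n)=-1$ and $\lambda(m)=1$. They proved that $N(q)\ll_\eps q^{5/2+\eps}$ for prime $q$. Matom\"aki and Ter\"av\"ainen~\cite[Corollary~1.3]{MT} then reached the square root barrier, showing for every $q$ that
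\begin{equation}\label{eq:MT}
N(q)\ll_\eps q^{2+\eps}.
\end{equation}

We show that the exponent $2$ can be lowered for almost all primes $q$, in all residue classes at once.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $0\le\delta<1/22$. For all but $O_\eps(Q^{21/22+\delta+\eps})$ primes $q\le Q$, every reduced residue class modulo $q$ contains positive integers $n,m\le q^{2-\delta}$ with $\lambda(n)=-1$ and $\lambda(m)=1$. In particular,
\[
N(q)\le q^{2-1/22+\eps}
\]
for almost all primes $q$.
\end{theorem}

The exceptional set is small enough that the same exponent holds in the mean.

\begin{corollary}\label{cor:mean}
For every $\eps>0$,
\[
\frac{1}{\pi(Q)}\sum_{\substack{q\le Q\\ q\ \mathrm{prime}}}N(q)\ll_\eps Q^{2-1/22+\eps}.
\]
\end{corollary}

Before \eqref{eq:MT} was known, Klurman, Mangerel and Ter\"av\"ainen~\cite{KMT} had obtained the exponent $2+\eps$ for products of three primes, for all but a few prime moduli. Multiplicative functions are known to be equidistributed to most prime moduli somewhat beyond the square root barrier, by work of Green~\cite{Green}, Granville and Shao~\cite{GS}, and Fouvry and Radziwi\l\l~\cite{FouRad}. In those results the residue $a$ is the same for all moduli, so they do not bound $N(q)$. Maynard~\cite{Maynard} passed the barrier for primes with full uniformity in the residue class, but for moduli having a divisor of a suitable size. In Theorem~\ref{thm:main} the modulus is prime and the class may depend on it arbitrarily.

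As in \cite{FR}, our starting point is that a class of constant sign forces some periodicity of $\lambda$. If $\lambda$ is constant on the class $a \bmod q$ up to $X$, then it is constant on the class $a\overline m$ up to $X/m$. Each exceptional modulus therefore supplies many short progressions, say of $h$ terms, on which $\lambda$ is constant. The large sieve allows a proportion $1/h$ of all progressions to behave in this way, and this corresponds to $X=q^2$. A fourth moment should allow only $1/h^2$. We take a mixed fourth moment over all integer moduli, so that it becomes a count of four-term linear patterns, and regard it as a quadratic form. The part of $\lambda$ that belongs to the small eigenvalues cannot account for so many biased progressions. The remaining part has enough additive structure for Weil's bound to show that it is equidistributed among the classes $a\overline m$. This gives a contradiction.

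Several ingredients are borrowed. Lemma~\ref{lem:dispersion} is a form of Linnik's dispersion method. The use of Cauchy--Schwarz to reduce four-term patterns to three-term patterns goes back to Gowers~\cite{Gowers}, and our structured part is an average of functions modelled on the dual functions of Green and Tao~\cite{GT}. The property of modular inverses that we exploit is their Gowers uniformity, which was established for general trace functions by Fouvry, Kowalski and Michel~\cite{FKM}.

The proof of Theorem~\ref{thm:main} uses only that $\lambda$ is completely multiplicative with values $\pm1$ and that $\lambda(2)=-1$. Siegel's theorem is not needed, and the implied constant is effective. The average over $q$ is essential to the method, and we have not been able to prove $N(q)\ll q^{2-\delta}$ for \emph{every} prime $q$ with any fixed $\delta>0$.

\section{Notation}

Throughout, $Q$ is large. We write $A\lesssim B$ if $|A|\ll_\eta Q^{\eta}B$ for every $\eta>0$. Thus a nonzero integer of size $Q^{O(1)}$ has $\lesssim1$ divisors, a fact we use without comment. We write $n\sim N$ for $N<n\le 2N$, and $e(x)=e^{2\pi i x}$. A bar denotes the inverse to the modulus at hand. A sum over $q\sim Q$ runs over all integers in this range, not only the primes.

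Functions on a subset of $\mathbb Z$ are extended by zero. The norms $\|f\|_1$, $\|f\|_2$ and the pairing $\langle f,g\rangle=\sum_n f(n)g(n)$ are taken with counting measure, and $f*g$ is Dirichlet convolution. We put
\[
f[q,b]:=\sum_{n\equiv b \ (\mathrm{mod}\ q)}f(n),\qquad
\widehat f(\theta):=\sum_n f(n)e(-n\theta),\qquad
\|f\|_W:=\int_0^1|\widehat f(\theta)|\,d\theta .
\]
Fourier inversion gives, for integers $l\ne0$ and $t$,
\begin{equation}\label{eq:wiener}
\|f(l\,\cdot+t)\|_W\le\|f\|_W,\qquad
|\langle g,f\rangle|\le\|\widehat{gf}\|_\infty\le\|\widehat g\|_\infty\|f\|_W .
\end{equation}
For a prime $p$, an integer $a$ with $p\nmid a$, and $1\le M<p$, define
\[
K_{p,a,M}(n):=\one[\,mn\equiv a\ (\mathrm{mod}\ p)\text{ for some }1\le m\le M\,]-\frac{\lfloor M\rfloor}{p}.
\]
This function has period $p$ and mean zero, and it is bounded by $1$. Finally, for $T\ge2$ let
\[
\gamma_T(l):=\lambda(l)\bigl(\one[l\le T/2]+\one[l\le T,\ 2\mid l]\bigr)\qquad(l\ge1).
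\]
Then $\gamma_T=\lambda|\gamma_T|$ and $\|\gamma_T\|_1\asymp T$. Since $\lambda(2l)=-\lambda(l)$, we also have $\sum_l\gamma_T(l)=0$.

\section{Auxiliary lemmas}

\begin{lemma}[Large sieve inequality {\cite[Chapter~7]{IK}}]\label{lem:ls}
If $f$ is supported on $[1,N]$, then
\[
\sum_{\substack{p\le P\\ p\ \mathrm{prime}}}p\sum_{b \bmod p}\Bigl|f[p,b]-\frac1p\sum_nf(n)\Bigr|^2\le(N+P^2)\|f\|_2^2 .
\]
\end{lemma}

\begin{lemma}[Weil's bound; see {\cite[Theorem~2]{MM}}]\label{lem:weil}
Let $p$ be prime and let $b,c_1,c_2,z$ be integers with $p\nmid c_1z$. Then
\[
\sum_{\substack{n \bmod p\\ n\not\equiv0,-z}}e\Bigl(\frac{c_1\overline n+c_2\overline{(n+z)}+bn}{p}\Bigr)\ll p^{1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:K}
Let $K=K_{p,a,M}$. Let $H(n)$ be either $K(rn+t)$ with $p\nmid r$, or $K(n)K(n+z)$ with $p\nmid z$. Then for every interval $I$ and every real $\theta$,
\[
\sum_{n\in I}H(n)e(n\theta)\ll\Bigl(1+\frac{|I|}{p}\Bigr)p^{1/2}(\log p)^3 .
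\]
\end{lemma}

\begin{proof}
Expanding the indicator function of $[1,M]$ in additive characters, we have
\[
K(n)=\sum_{c=1}^{p-1}\xi_c\,e(ca\overline n/p)\quad(p\nmid n),\qquad\text{with}\quad\sum_c|\xi_c|\ll\log p .
\]
By Lemma~\ref{lem:weil}, it follows that $H(n)=\sum_{b \bmod p}H_b\,e(bn/p)$ with $H_b\ll p^{-1/2}(\log p)^2$. To finish, note that $\sum_{b \bmod p}|\sum_{n\in I}e(n(\theta+b/p))|\ll|I|+p\log p$.
\end{proof}

\begin{lemma}\label{lem:dispersion}
Let $\cQ$ be a set of primes $q\sim Q$, and let $a_q$ be coprime to $q$. Let $1\le M\le Q$, and let $f$ be real and supported on $[1,Q^2]$. Put $C_q(t)=\sum_nK_{q,a_q,M}(n)f(n)f(n+t)$. Then
\[
\sum_{q\in\cQ}\sum_{m\le M}\Bigl(f[q,a_q\overline m]-\frac1q\sum_nf(n)\Bigr)^2
\le5M\|f\|_2^2+\sum_{q\in\cQ}\Bigl(\sum_{i\in\mathbb Z}C_q(iq)-\frac2q\sum_{t\in\mathbb Z}C_q(t)\Bigr).
\]
If $\sum_nf(n)=0$, then the sum over $t$ vanishes.
\end{lemma}

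\begin{proof}
Write $K_q=K_{q,a_q,M}$ and $S=\sum_nf(n)$. The left side equals
\[
\sum_{q\in\cQ}\sum_{b \bmod q}\Bigl(\frac{\lfloor M\rfloor}{q}+K_q(b)\Bigr)\Bigl(f[q,b]-\frac Sq\Bigr)^2 .
\]
By Lemma~\ref{lem:ls}, the term $\lfloor M\rfloor/q$ contributes at most $5M\|f\|_2^2$. In the other term we expand the square and use
\[
\sum_bK_q(b)f[q,b]^2=\sum_iC_q(iq),\qquad S\sum_bK_q(b)f[q,b]=\sum_tC_q(t),\qquad\sum_bK_q(b)=0.\qedhere
\]
\end{proof}

The next lemma treats three-term patterns. The point of part (ii) is that the sum over $k$ costs nothing in the term containing $A$.

\begin{lemma}\label{lem:three}
Let $1\le h\le Q$, let $I\subset(Q,2Q]$ be an interval, let $f_1,f_2\in\ell^2(\mathbb Z)$ and let $c\in\mathbb Z$. Let $k$ run over a set of integers with $0<|k|,|k+c|\le8h$, and put
\[
\Psi_k(u)=\sum_{q\in I}f_1(u+kq)f_2(u+(k+c)q).
\]
\begin{enumerate}
\item[\textup{(i)}] For each $k$ we have $\|\Psi_k\|_W\lesssim\|f_1\|_2\|f_2\|_2$.
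\item[\textup{(ii)}] Suppose that $c\ne0$. If the functions $\varphi_k$ are finitely supported, with $\|\widehat{\varphi_k}\|_\infty\le A$ and $\|\varphi_k\|_2\le B$, then
\[
\sum_k|\langle\varphi_k,\Psi_k\rangle|\lesssim(A+h^{3/2}B)\|f_1\|_2\|f_2\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\|f_1\|_2=\|f_2\|_2=1$. Write $k'=k+c$ and $D(\theta)=|\sum_{q\in I}e(q\theta)|$, so that $\int_0^1D\ll\log Q$. By Fourier inversion,
\begin{equation}\label{eq:double}
\|\Psi_k\|_W\le\int_0^1\!\!\int_0^1|\widehat{f_1}(\theta_1)|\,|\widehat{f_2}(\theta_2)|\,D(k\theta_1+k'\theta_2)\,d\theta_1\,d\theta_2 .
\end{equation}
By Cauchy--Schwarz this is at most $\int_0^1D$. This proves (i), and uses only that the integers $k,k'$ are nonzero.

For (ii), write $f_i=f_i^\sharp+f_i^\flat$, where the Fourier transform of $f_i^\sharp$ is the restriction of $\widehat{f_i}$ to the set where $|\widehat{f_i}|>h^{1/2}$. We split $\Psi_k$ into the parts formed from the pairs $(f_1^\flat,f_2)$, $(f_1^\sharp,f_2^\flat)$ and $(f_1^\sharp,f_2^\sharp)$. The first two contribute to $\langle\varphi_k,\Psi_k\rangle$ the amounts
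\[
\sum_nf_1^\flat(n)\sum_{q\in I}\varphi_k(n-kq)f_2(n+cq)\quad\text{and}\quad
\sum_nf_2^\flat(n)\sum_{q\in I}\varphi_k(n-k'q)f_1^\sharp(n-cq).
\]
Since $k,k',c\neq0$, both are $\lesssim h^{1/2}B$ by \eqref{eq:wiener} and the proof of (i). There are $O(h)$ values of $k$, so these parts give $\lesssim h^{3/2}B$.

For the third part, note that $D$ is Lipschitz with constant $O(Q^2)$. It therefore has an absolutely convergent expansion $D(\theta)=\sum_nD_ne(n\theta)$, with $D_n\ll\min(\log Q,Q^2/|n|)$. Put $b_i(n)=\int_0^1|\widehat{f_i^\sharp}(\theta)|e(n\theta)\,d\theta$. Then $\|b_i\|_2\le1$ and $b_i(0)\le h^{-1/2}$. By \eqref{eq:wiener} and \eqref{eq:double}, the third part contributes at most
\[
A\sum_k\sum_n|D_n\,b_1(kn)\,b_2(k'n)| .
\]
The terms with $n=0$ give $\lesssim A$. The others give at most
\[
A\sum_{y\ne0}\bigl(|b_1(y)|^2+|b_2(y)|^2\bigr)\sum_{\substack{j\mid y\\ |j|\le8h}}|D_{y/j}| .
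\]
The inner sum is $\lesssim1$, by the divisor bound if $|y|\le Q^5$ and by the decay of $D_n$ otherwise. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\cQ$ be the set of primes $q\sim Q$ with $N(q)>X:=Q^{2-\delta}$, and assume that it is not empty. For each $q\in\cQ$ there are a reduced class $a_q$ and a sign $\kappa_q$ such that
\begin{equation}\label{eq:constant}
\lambda(n)=\kappa_q\quad\text{for all }1\le n\le X\text{ with }n\equiv a_q\pmod q .
\end{equation}
Set
\[
Y=Q^\eps,\qquad L=2Q^\delta,\qquad h=\frac{YLQ}{|\cQ|}.
\]
Our aim is to show that $h>Q^{1/22}/Y$ once $Q$ is large in terms of $\eps$. Suppose not. Since $|\cQ|\le Q$, we then have
\begin{equation}\label{eq:range}
YL\le h\le Q^{1/22}/Y,
\end{equation}
and we assume this in the three lemmas below. Put
\[
U=Qh,\qquad V=\frac UL,\qquad M=\frac{Q}{4Lh},\qquad\tau=\frac{1}{Yh^2},
\]
and let $\cG$ be the set of pairs $(q,\,a_q\overline m\bmod q)$ with $q\in\cQ$ and $m\le M$. We record that
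\begin{equation}\label{eq:sizes}
8MU=X,\qquad V\ge YQ,\qquad|\cQ|V=YQ^2,\qquad|\cG|\le YQ^2/h^2 .
\end{equation}

We first construct a function that detects the progressions in $\cG$ and has no large Fourier coefficient.

\begin{lemma}\label{lem:detector}
There is a real function $F$, supported on $(2U,8U]$, such that
\[
\|F\|_\infty\lesssim1,\qquad\|\widehat F\|_\infty\lesssim\tau U,\qquad\sum_{(q,b)\in\cG}|F[q,b]|\gtrsim\frac{YQ^2}{h}.
\]
\end{lemma}

\begin{proof}
Put
\[
V_1=\frac QL,\qquad J=\frac{Yh^2}{L},\qquad L_1=4Yh^3,\qquad M_1=\frac MJ=\frac{Q}{L_1}.
\]
Let $\lambda_0$ be the restriction of $\lambda$ to $(2hL,4hL]$, and let $\alpha=\gamma_J*\lambda_0$. Then $\alpha$ is supported on $[1,L_1]$, and
\[
\alpha=\lambda|\alpha|,\qquad\|\alpha\|_\infty\lesssim1,\qquad\|\alpha\|_1\asymp L_1,\qquad\sum_l\alpha(l)=0 .
\]
In this proof $K_q$ stands for $K_{q,a_q,M_1}$. For $v\sim V_1$ define
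\[
w(v)=\frac1{|\cQ|}\sum_{q\in\cQ}\kappa_q\sum_{m\le M_1}\sum_{l\le L_1}\lambda(m)\alpha(l)\,\one[mlv\equiv a_q\ (\mathrm{mod}\ q)] .
\]

\medskip
\noindent\textbf{Step 1.}
\textit{We have $\|w\|_\infty\lesssim1$ and $\|w\|_2^2\gg V_1$.}

\smallskip
Since $ml\le Q<q$, the product $ml$ is determined by $q$ and $v$. This gives the first bound. Since $mlv\le2QV_1=X$, it follows from \eqref{eq:constant} that
\[
\sum_{v\sim V_1}\lambda(v)w(v)=\frac1{|\cQ|}\sum_{q\in\cQ}\sum_l|\alpha(l)|\sum_{v\sim V_1}\Bigl(\frac{\lfloor M_1\rfloor}{q}+K_q(lv)\Bigr).
\]
The sum of $K_q(lv)$ over $v$ is $\lesssim Q^{1/2}$ by Lemma~\ref{lem:K}, whereas $V_1M_1/q\gg Q/h^4\ge Q^{9/11}$. So the right side is $\gg L_1V_1M_1/Q=V_1$, and the second bound follows by Cauchy--Schwarz.

\medskip
\noindent\textbf{Step 2.}
\textit{For every real $f$ supported on $(V_1,2V_1]$,}
\begin{equation}\label{eq:wtest}
\langle w,f\rangle^2\lesssim Y^{-1}\bigl(\tau V_1\|f\|_2^2+\tau^2V_1^2\|f\|_W^2\bigr).
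\end{equation}

\smallskip
The function $\alpha*f$ is supported on $[1,8JU]\subset[1,Q^2]$, has sum zero, and satisfies $\|\alpha*f\|_2^2\lesssim L_1\|f\|_2^2$. Moreover
\[
\langle w,f\rangle=\frac1{|\cQ|}\sum_{q\in\cQ}\kappa_q\sum_{m\le M_1}\lambda(m)\,(\alpha*f)[q,a_q\overline m].
\]
We apply Cauchy--Schwarz and then Lemma~\ref{lem:dispersion}. The correlations that occur are
\[
C_q(iq)=\sum_{l,l'\le L_1}\alpha(l)\alpha(l')\sum_{l'v'-lv=iq}K_q(lv)f(v)f(v'),\qquad|i|\le8Jh .
\]
If the equation $l'v'-lv=iq$ is soluble, its solutions are $v=v_0+nl'/(l,l')$ and $v'=v_0'+nl/(l,l')$. The support of $f$ confines $n$ to an interval of length at most $q$, and $q\nmid ll'$. By Lemma~\ref{lem:K} and \eqref{eq:wiener}, the inner sum is therefore $\lesssim Q^{1/2}\|f\|_W^2$. Hence
\[
\langle w,f\rangle^2\lesssim\frac{M_1^2L_1}{|\cQ|}\|f\|_2^2+M_1L_1^2Jh\,Q^{1/2}\|f\|_W^2 .
\]
The first coefficient equals $\tau V_1/(4Y)$. The second equals $4\tau^2V_1^2\cdot LY^4h^{10}Q^{-1/2}$, and by \eqref{eq:range} we have $LY^4h^{10}Q^{-1/2}\le Y^3h^{11}Q^{-1/2}\le Y^{-8}$. This proves \eqref{eq:wtest}.

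\medskip
\noindent\textbf{Step 3.}
\textit{Removal of the large Fourier coefficients of $w$.}

\smallskip
Let $N_1$ be the number of integers $v\sim V_1$, and for these $v$ write $w(v)=\sum_{r\bmod N_1}c_re(rv/N_1)$. Let $w^\sharp$ be the part of this sum with $|c_r|>\tau$, and let $w^\flat=w-w^\sharp$. Both are real functions on $(V_1,2V_1]$. With $E=\sum_{|c_r|>\tau}|c_r|^2$ we have
\[
\langle w,w^\sharp\rangle=\|w^\sharp\|_2^2=EN_1,\qquad\|w^\sharp\|_\infty\le E/\tau,\qquad\|w^\sharp\|_W\lesssim E/\tau .
\]
Taking $f=w^\sharp$ in \eqref{eq:wtest} gives $E^2\lesssim Y^{-1}(\tau E+E^2)$, so $E\le\tau$ for large $Q$. By Step~1 it follows that $\|w^\flat\|_\infty\lesssim1$ and $\langle w,w^\flat\rangle=\|w\|_2^2-EN_1\gg V_1$. Also
\[
|\widehat{w^\flat}(\theta)|\le\tau\sum_{r\bmod N_1}\Bigl|\sum_{v\sim V_1}e\Bigl(v\Bigl(\frac r{N_1}-\theta\Bigr)\Bigr)\Bigr|\lesssim\tau V_1 .
\]

Now take $F=\lambda_0*w^\flat$. It is supported on $(2U,8U]$, it is $\lesssim1$, and $\widehat F(\theta)=\sum_l\lambda_0(l)\widehat{w^\flat}(l\theta)\lesssim\tau U$. Finally,
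\[
\frac{YQ^2}{h}=|\cQ|V_1\ll|\cQ|\langle w,w^\flat\rangle
=\sum_{q\in\cQ}\kappa_q\sum_{m\le M_1}\sum_{j\le J}\lambda(m)\gamma_J(j)F[q,a_q\overline{mj}]
\lesssim\sum_{(q,b)\in\cG}|F[q,b]|,
\]
because $mj\le M$.
\end{proof}

Fix such an $F$. For $q\sim Q$ we have $F[q,b]\lesssim h$, and
\begin{equation}\label{eq:line}
F[q,u]=\sum_{1\le k\le8h}F(u+kq)\qquad(1\le u\le U).
\end{equation}
For a real function $x$ on $[1,V]$ put $\widetilde x=\gamma_L*x$. This is supported on $[1,U]$, and $\|\widetilde x\|_2^2\lesssim L\|x\|_2^2$. We measure the bias of $x$ by the seminorm
\[
\cN(x)=\sum_{(q,b)\in\cG}\bigl|F[q,b]\,\widetilde x[q,b]\bigr| .
\]
Define a real symmetric matrix $R$, indexed by $1\le v,v'\le V$, by
\[
R(v,v')=\sum_{\substack{l,l'\le L\\ lv\ne l'v'}}\gamma_L(l)\gamma_L(l')\sum_{\substack{q\sim Q\\ q\mid lv-l'v'}}F[q,lv]^2 .
\]
Its entries are $\lesssim L^2h^2$. Writing $P(u)=\sum_{q\sim Q}F[q,u]^2$, we have the fourth moment identity
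\begin{equation}\label{eq:fourth}
\sum_{q\sim Q}\sum_{b\bmod q}F[q,b]^2\,\widetilde x[q,b]^2=\sum_{u\le U}\widetilde x(u)^2P(u)+\langle x,Rx\rangle .
\end{equation}
We use it to show that only the large eigenvalues of $R$ can produce a bias.

\begin{lemma}\label{lem:decomposition}
Let $\beta$ be the restriction of $\lambda$ to $[1,V]$. There is a real function $x$ on $[1,V]$ such that, with $s=Rx$,
\[
\|x\|_2^2\le\frac1{L^4V},\qquad\|s\|_2^2\le V,\qquad\cN(\beta-s)\lesssim Y^{1/2}Q^2 .
\]
\end{lemma}

\begin{proof}
We begin with the diagonal term of \eqref{eq:fourth}.

\medskip
\noindent\textbf{Step 1.}
\textit{There is a set $\cX\subset[1,V]$ with $|\cX|\lesssim V/(Yh)^2$ such that $\sum_{l\le L}P(lv)\lesssim LU$ for all $v\in[1,V]\setminus\cX$.}

\smallskip
Insert \eqref{eq:line} into the definition of $P$. For $1\le u\le U$ this gives $P(u)\lesssim U+|P_1(u)|$, where
\[
P_1(u)=\sum_{\substack{1\le k,k'\le8h\\ k\ne k'}}\sum_{q\sim Q}F(u+kq)F(u+k'q).
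\]
For $f$ supported on $[1,U]$, the substitution $n=u+kq$ gives
\[
\langle f,P_1\rangle=\sum_{k'}\sum_{k\ne k'}\sum_nF(n)\sum_{q\sim Q}f(n-kq)F(n+(k'-k)q).
\]
For each $k'$ we apply Lemma~\ref{lem:three}(ii), with $-k$ in place of $k$, with $c=k'$, and with every $\varphi_k$ equal to $F$. Since $h^{3/2}U^{1/2}\le\tau U$ by \eqref{eq:range}, we obtain $\langle f,P_1\rangle\lesssim h\tau U^{3/2}\|f\|_2$. By duality,
\[
\sum_{1\le u\le U}P_1(u)^2\lesssim h^2\tau^2U^3 .
\]
Let $\cX$ be the set of $v\in[1,V]$ with $\sum_{l\le L}|P_1(lv)|>LU$. By Cauchy--Schwarz,
\[
|\cX|L^2U^2\le L\sum_{l\le L}\sum_{v\le V}P_1(lv)^2\lesssim Lh^2\tau^2U^3 .
\]
Thus $|\cX|\lesssim h^2\tau^2V=V/(Yh)^2$.

\medskip
\noindent\textbf{Step 2.}
\textit{The spectral decomposition.}

\smallskip
Let $s$ be the orthogonal projection of $\beta$ onto the span of the eigenvectors of $R$ whose eigenvalues exceed $L^2V$ in absolute value, and let $g=\beta-s$. Then $\|s\|_2^2\le V$ and $\|g\|_2^2\le V$. Moreover $s=Rx$ for some $x$ with $\|x\|_2^2\le1/(L^4V)$, and $\|Rg\|_2\le L^2V^{3/2}$.

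Write $g=g_1+g_2$, where $g_2$ is the restriction of $g$ to $\cX$. By Step~1,
\[
\|g_2\|_1\le(V|\cX|)^{1/2}\lesssim\frac{V}{Yh}.
\]
Since $ML<Q$, for given $q\in\cQ$ and $v$ there are $\lesssim1$ pairs $m\le M$, $l\le L$ with $mlv\equiv a_q\pmod q$. So by \eqref{eq:sizes},
\[
\cN(g_2)\lesssim h|\cQ|\,\|g_2\|_1\lesssim Q^2 .
\]

For $g_1$ we use \eqref{eq:fourth}. By Step~1,
\[
\sum_{u\le U}\widetilde{g_1}(u)^2P(u)\lesssim\sum_{v\notin\cX}g(v)^2\sum_{l\le L}P(lv)\lesssim VLU=U^2 .
\]
Also
\[
\langle g_1,Rg_1\rangle=\langle g,Rg\rangle-2\langle g_2,Rg\rangle+\langle g_2,Rg_2\rangle\lesssim L^2V^2+L^2h^2\|g_2\|_1^2\lesssim U^2 .
\]
Cauchy--Schwarz, \eqref{eq:fourth} and \eqref{eq:sizes} now give $\cN(g_1)^2\lesssim|\cG|U^2\le YQ^4$, and the lemma follows.
\end{proof}

The last lemma says that functions in the range of $R$ do not correlate with modular inverses.

\begin{lemma}\label{lem:correlation}
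Let $x$ and $s=Rx$ be as in Lemma~\ref{lem:decomposition}. Let $p\sim Q$ be prime, let $p\nmid a$, and put $K=K_{p,a,ML}$. Then for every integer $t$,
\[
C:=\sum_vK(v)s(v)s(v+t)\lesssim\frac{h^{11/2}Q^{3/4}}{L}.
\]
\end{lemma}

\begin{proof}
Let $K_0$ be the restriction of $K$ to the interval on which $1\le v\le V$ and $1\le v+t\le V$. The sum of $K^2$ over a period is at most $ML=Q/(4h)$, so
\begin{equation}\label{eq:K2}
\|K_0\|_2^2\ll V/h .
\end{equation}

\medskip
\noindent\textbf{Step 1.}
\textit{Elimination of $x$.}

\smallskip
Let $\Omega$ be the set of integer quadruples $\omega=(l,d,k,k')$ with $1\le l\le L$, $0<|d|\le h$ and $1\le k,k'\le8h$. Thus $|\Omega|\ll Lh^3$. Put
\[
\Phi_\omega(v,n)=\sum_{\substack{q\sim Q\\ lv+dq=n}}F(lv+kq)F(lv+k'q).
\]
By the definition of $R$ and \eqref{eq:line},
\[
s(v)=\sum_{\omega\in\Omega}\sum_n\gamma_L(l)\,\widetilde x(n)\,\Phi_\omega(v,n)\qquad(1\le v\le V).
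\]
We insert this for both $s(v)$ and $s(v+t)$, and apply Cauchy--Schwarz in all variables except $v$. This gives
\begin{equation}\label{eq:CS}
C\ll|\Omega|\,\|\widetilde x\|_2^2\,S^{1/2}\lesssim\frac{h^3}{L^2V}\,S^{1/2},
\end{equation}
where
\begin{align*}
S&=\sum_{\omega,\omega',n,n'}\Bigl(\sum_vK_0(v)\Phi_\omega(v,n)\Phi_{\omega'}(v+t,n')\Bigr)^2\\
&=\sum_{|z|<V}\sum_vK_0(v)K_0(v+z)\rho_z(v)\rho_z(v+t)
\end{align*}
and $\rho_z(v)=\sum_{\omega,n}\Phi_\omega(v,n)\Phi_\omega(v+z,n)$.

\medskip
\noindent\textbf{Step 2.}
\textit{The functions $\rho_z$.}

\smallskip
The equation $lv+dq=l(v+z)+dq'$ says that $y:=lz/d$ is an integer and that $q'=q-y$. In that case $l(v+z)+kq'=lv+kq+(d-k)y$. Write $F_j(u)=F(u)F(u+j)$, and let $I_y$ be the interval of those $q$ with $q\sim Q$ and $q-y\sim Q$, which is empty unless $|y|<Q$. Then
\begin{equation}\label{eq:rho}
\rho_z(v)=\sum_{\substack{\omega\in\Omega,\ y\in\mathbb Z\\ dy=lz}}\ \sum_{q\in I_y}F_{(d-k)y}(lv+kq)\,F_{(d-k')y}(lv+k'q).
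\end{equation}
Each inner sum is $\lesssim Q$. As a function of $v$ it has $W$-norm $\lesssim U=hQ$, by Lemma~\ref{lem:three}(i) and \eqref{eq:wiener}. If $z\ne0$ then $d$ divides the nonzero integer $lz$, so the outer sum has $\lesssim Lh^2$ terms. With $Z=Lh^2Q$ we therefore have
\begin{equation}\label{eq:rhobounds}
\|\rho_0\|_\infty\lesssim hZ,\qquad\text{and}\qquad\|\rho_z\|_\infty\lesssim Z,\quad\|\rho_z\|_W\lesssim hZ\quad(z\ne0).
\end{equation}

\medskip
\noindent\textbf{Step 3.}
\textit{We have $S\lesssim V^2Z^2hQ^{-1/2}$.}

\smallskip
By \eqref{eq:rhobounds}, the $O(V/Q)$ values of $z$ divisible by $p$ contribute $\lesssim V^2Z^2h^2/Q$, which is acceptable. For $|z|<V$ with $p\nmid z$ put
\[
\psi_z(v)=K_0(v)K_0(v+z)\rho_z(v+t),
\]
and put $\psi_z=0$ for all other $z$. It remains to bound $S_1=\sum_z\langle\psi_z,\rho_z\rangle$. By Lemma~\ref{lem:K}, \eqref{eq:wiener}, \eqref{eq:K2} and \eqref{eq:rhobounds},
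\[
\|\widehat{\psi_z}\|_\infty\lesssim A:=hZVQ^{-1/2},\qquad\|\psi_z\|_2\lesssim B:=Z(V/h)^{1/2}.
\]
Since $V\ge Q$, we have $h^{3/2}B\le A$.

Insert \eqref{eq:rho} into $S_1$ and group the terms according to the values of $y$, $r=k-d$ and $c=k'-k$. Here $0<|y|<Q$ and $r,c\ll h$. The group belonging to $(y,r,c)$ is
\begin{equation}\label{eq:group}
\sum_k\sum_u\varphi_k(u)\sum_{q\in I_y}F_{-ry}(u+kq)\,F_{-(r+c)y}(u+(k+c)q),
\end{equation}
where $k$ runs over the integers with $1\le k,k+c\le8h$ and $0<|k-r|\le h$, and where, with $d=k-r$,
\[
\varphi_k(u)=\sum_{\substack{l\le L\\ l\mid dy,\ l\mid u}}\psi_{dy/l}(u/l).
\]
Only $\lesssim1$ values of $l$ divide $dy$, so $\|\widehat{\varphi_k}\|_\infty\lesssim A$ and $\|\varphi_k\|_2\lesssim B$. The interval $I_y$ and the functions $F_{-ry}$ and $F_{-(r+c)y}$ do not depend on $k$. Hence \eqref{eq:group} is $\lesssim AU$ if $c\ne0$, by Lemma~\ref{lem:three}(ii), and it is $\lesssim hAU$ if $c=0$, by Lemma~\ref{lem:three}(i). There are $O(Qh^2)$ groups of the first kind and $O(Qh)$ of the second. Therefore
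\[
S_1\lesssim Qh^2UA=VZA=V^2Z^2hQ^{-1/2},
\]
as claimed. Substituting into \eqref{eq:CS} gives $C\lesssim h^{7/2}L^{-2}ZQ^{-1/4}=h^{11/2}Q^{3/4}/L$.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:range}, and let $\beta$ and $s$ be as in Lemma~\ref{lem:decomposition}. Let $q\in\cQ$ and $m\le M$. If $l\le L$, $v\le V$ and $mlv\equiv a_q\pmod q$, then $mlv\le X$, so $\lambda(lv)=\kappa_q\lambda(m)$ by \eqref{eq:constant}. Thus there is no cancellation in the sum $\widetilde\beta[q,a_q\overline m]$. Since $V\ge YQ$, its absolute value is $\gg LV/Q=h$. By Lemma~\ref{lem:detector},
\begin{equation}\label{eq:lower}
\cN(\beta)\gtrsim YQ^2 .
\end{equation}

Next we bound $\cN(s)$. Since $\gamma_L$ has sum zero,
\[
\widetilde s\,[q,a_q\overline m]=\sum_{l\le L}\gamma_L(l)\Bigl(s[q,a_q\overline{ml}]-\frac1q\sum_vs(v)\Bigr).
\]
We group the terms according to the product $n=ml$ and apply Cauchy--Schwarz. This gives
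\[
\cN(s)^2\lesssim h^2|\cQ|ML\,\Delta\le YLQ^2\Delta,\qquad
\Delta=\sum_{q\in\cQ}\sum_{n\le ML}\Bigl(s[q,a_q\overline n]-\frac1q\sum_vs(v)\Bigr)^2 .
\]
We estimate $\Delta$ by Lemma~\ref{lem:dispersion}. The correlations $C_q(t)$ vanish for $|t|\ge V$, and for the other $t$ they are bounded by Lemma~\ref{lem:correlation}. Using \eqref{eq:sizes} and \eqref{eq:range}, we find
\[
\Delta\lesssim MLV+\frac{|\cQ|V}{Q}\cdot\frac{h^{11/2}Q^{3/4}}{L}
\le\frac{Q^2}{L}\bigl(1+Yh^{11/2}Q^{-1/4}\bigr)\le\frac{2Q^2}{L}.
\]
Hence $\cN(s)\lesssim Y^{1/2}Q^2$. Together with Lemma~\ref{lem:decomposition}, this gives
\[
\cN(\beta)\le\cN(s)+\cN(\beta-s)\lesssim Y^{1/2}Q^2 .
\]
Since $Y=Q^\eps$, this contradicts \eqref{eq:lower} when $Q$ is large in terms of $\eps$.

So \eqref{eq:range} is impossible, and $h>Q^{1/22}/Y$. This means that
\[
|\cQ|=\frac{YLQ}{h}<2Q^{21/22+\delta+2\eps}.
\]
Every prime $q\sim Q$ with $N(q)>q^{2-\delta}$ lies in $\cQ$. Summing over dyadic ranges and renaming $\eps$ completes the proof.
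\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
We may assume that $\eps<1/22$. By \eqref{eq:MT} and Theorem~\ref{thm:main} with $\delta=0$, the primes $q\le Q$ with $N(q)>q^2$ contribute $O_\eps(Q^{65/22+2\eps})$ to the sum. For each $j\ge1$ with $j\eps<1/22$, Theorem~\ref{thm:main} with $\delta=j\eps$ gives the same bound for the primes with $q^{2-j\eps}<N(q)\le q^{2-(j-1)\eps}$. The remaining primes satisfy $N(q)\le q^{43/22+\eps}$. Dividing by $\pi(Q)$ and renaming $\eps$ gives the result.
\end{proof}

\end{document}
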